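\documentclass[a4paper,11pt,leqno]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\addtocounter{section}{-1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ve}{\vec{e}}
\newcommand{\exc}{\operatorname{exc}}

\title{\large\textbf{THE THRESHOLD FOR $k$-CORE PERCOLATION\\ ON HIGH-DIMENSIONAL LATTICES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $k\geq 3$, let $p_c(k,d)$ be the parameter above which the $k$-core of Bernoulli bond percolation on $\Z^d$ has an infinite component. We prove that $2d\,p_c(k,d)$ converges, as $d\to\infty$, to the threshold for $(k-1)$-orientability of the Erd\H{o}s--R\'enyi graph. The limit is strictly larger than the Bethe lattice value on which the $1/d$-expansion of the model is based: for $k=3$, it is about $3.588$ instead of $3.351$. We also find the limiting density of the core on both sides of the threshold.
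\end{abstract}

\section{Introduction}

The $k$-core of a graph is what remains after vertices of degree less than $k$ have been deleted repeatedly. Percolation of the $k$-core was introduced by Chalupa, Leath and Reich \cite{CLR} to describe diluted magnets, and it has become a standard model for jamming. On the Bethe lattice, and for $k\geq3$, an infinite core appears abruptly at an explicit parameter. The corresponding branching process gives the threshold for the Erd\H{o}s--R\'enyi graph \cite{PSW} and for a large class of inhomogeneous random graphs \cite{Rio}.

Much less is known on $\Z^d$. For $k>d$, removing any positive density of sites destroys the core, by the theorems of van Enter \cite{vE} and Schonmann \cite{Sch}. The finite-volume aspects of this case have been studied in depth, see \cite{AL} and, more recently, \cite{HL}, \cite{KP}. For $3\leq k\leq d$ there is a non-trivial threshold, which has mainly been investigated by physicists. Harris and Schwarz \cite{HS} computed its $1/d$-expansion around the Bethe lattice value. Simulations \cite{PR}, \cite{SLD} and a non-rigorous loop expansion \cite{Riz} later indicated that the critical behavior of the Bethe lattice does not persist in low dimensions.

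For many percolation models, the leading order of the critical parameter as $d\to\infty$ can be read off the $2d$-regular tree. This holds for Bernoulli percolation \cite{Kes}, and also for strongly dependent models such as the vacant set of random interlacements \cite{Sz} and the level sets of the Gaussian free field \cite{DR}. We show that it fails for the $k$-core, and we determine the correct constant.

Fix $k\geq 3$ and set $r=k-1$. Let each edge of $\Z^d$ be open independently with probability $p=\alpha/2d$. Denote by $\C$ the $k$-core of the open subgraph, i.e.\ its largest subgraph with all degrees at least $k$. We define
\[
\rho_d(\alpha)=\PP[0\in\C],\qquad \theta_d(\alpha)=\PP[0\text{ lies in an infinite component of }\C],
\]
\[
p_c(k,d)=\inf\{\alpha/2d\,;\ \theta_d(\alpha)>0\}.
\]
Let $\psi_j(\lambda)$ be the probability that a Poisson variable of mean $\lambda$ is at least $j$, and let
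\[
I(\lambda)=\int_0^\lambda\psi_r(u)\,du=\lambda\psi_r(\lambda)-r\psi_k(\lambda).
\]
Two constants are relevant:
\begin{equation}\label{constants}
\alpha_k=\min_{\lambda>0}\frac{\lambda}{\psi_r(\lambda)},\qquad\qquad
\alpha_k^*=\min_{\lambda>0}\frac{\lambda^2}{2I(\lambda)} .
\end{equation}
The first is the critical mean degree for the $k$-core on the Erd\H{o}s--R\'enyi graph, and on the regular tree in the limit of large degree. The second is the mean degree at which the Erd\H{o}s--R\'enyi core reaches $r$ edges per vertex. It is also the threshold for orienting that graph with all in-degrees at most $r$, see \cite{CSW}, \cite{FR}. Our main result is the following.

\begin{theorem}\label{T:main} $(k\geq3)$
\begin{equation}\label{main}
p_c(k,d)=\frac{\alpha_k^*+o(1)}{2d},\quad\text{as }d\to\infty .
\end{equation}
\end{theorem}

One has $\alpha_k^*>\alpha_k$ for every $k\geq3$, see Lemma \ref{L:mf}. The first values, to three decimals, are
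\[
\begin{array}{c|ccc}
k&3&4&5\\\hline
\alpha_k&3.351&5.149&6.799\\
\alpha_k^*&3.588&5.755&7.843
\end{array}
\]
Thus the series of \cite{HS}, whose leading term is $\alpha_k/2d$, does not describe $p_c(k,d)$.

Theorem \ref{T:main} follows from two more precise statements. For $\alpha>\alpha_k$, let $\lambda(\alpha)$ be the largest solution of $\lambda=\alpha\psi_r(\lambda)$, and set $\rho(\alpha)=\psi_k(\lambda(\alpha))$. This is the probability that the root of a Poisson$(\alpha)$ Galton--Watson tree belongs to its $k$-core.

\begin{theorem}\label{T:LB} (Lower bound)

\noindent If $\alpha<\alpha_k^*$, then $\theta_d(\alpha)=0$ for all sufficiently large $d$, and $\lim_{d\to\infty}\rho_d(\alpha)=0$.
\end{theorem}

\begin{theorem}\label{T:UB} (Upper bound)

\noindent If $\alpha>\alpha_k^*$, then $\lim_{d\to\infty}\theta_d(\alpha)=\lim_{d\to\infty}\rho_d(\alpha)=\rho(\alpha)>0$.
\end{theorem}

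For $\alpha_k<\alpha<\alpha_k^*$, the deletion process on $\Z^d$ follows the one on the tree for any fixed number of rounds as $d\to\infty$. It therefore seems to settle at the density $\rho(\alpha)>0$. By Theorem \ref{T:LB} this state is only metastable. It is destroyed by very rare holes, which grow without bound. A related phenomenon is known in coding theory as threshold saturation: on a long chain of coupled random graphs with a seed at its end, the threshold of a peeling algorithm moves to the point given by Maxwell's equal-area rule \cite{KRU}, \cite{YJNP}, \cite{HMU}. The constant $\alpha_k^*$ is this Maxwell point. Three difficulties arise on $\Z^d$ which are absent for such chains. Fronts parallel to a coordinate hyperplane can be pinned by the lattice. There are no large classes of exchangeable vertices, so the mean-field recursion is not available for an unbounded number of rounds. Finally, the places where the recursion fails can be far more frequent than the holes.

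Let us describe the proofs. Most of the work goes into the lower bound. For $\alpha<\alpha_k^*$, we minimize a potential of the type used in \cite{YJNP} to obtain a \emph{droplet}: a strict supersolution $\Psi$ of the mean-field recursion, which is small near the origin and equals $1$ far away. This is the only step in which the value $\alpha_k^*$ matters. The minimum of suitable translates of $\Psi$ exceeds $\Psi$ by at most $2/\sqrt d$ on average over any neighborhood. Heuristically, if the core lies below these translates, then it lies below $\Psi$ as well.

To give this a meaning in the random graph, we attach to each translate of $\Psi$ a local test of depth $t$. Sprinkling, together with Marton's sequential coupling \cite{Mar}, makes the test unreliable with probability only $2e^{-t^3}$, even if one of its inputs is changed arbitrarily. No stability of $\Psi$ is required. Violations of the test by the core must then branch, and a counting argument yields a local rule for the set $U$ of centers of droplets which are seriously violated (Theorem \ref{T:rule}). The rule fails with probability at most $e^{-d^2/3}$. As in \cite{Sz} and \cite{DR}, an estimate of this kind is needed to beat an entropy $e^{cd\log d}$ in the passage to large scales.

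It remains to show that a set which obeys this rule outside rare bad sites, and which avoids the holes, is confined to the vicinity of the bad sites. This is a problem of bootstrap percolation in a polluted environment, cf.\ \cite{GH}. We bypass the bad sites with a version of Toom's contour argument \cite{To}, see also \cite{SST}, \cite{HSz}. We then use an induction over the dimension of the growing face, in the spirit of \cite{Sch}.

For the upper bound, we use the classical fact that deleting a vertex of degree at most $r$ does not decrease the number of edges minus $r$ times the number of vertices. Together with Theorem \ref{T:LB} and an area argument like that of \cite{MMU}, this identifies the density of the core. An infinite component is obtained by joining the cores of independent parallel slices.

The article is organized as follows. Section \ref{S:not} contains notation and four elementary lemmas. Theorem \ref{T:LB} is proved in Section \ref{S:LB}, whose subsections follow the steps just described. Theorems \ref{T:UB} and \ref{T:main} are proved in Section \ref{S:UB}.

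Constants $c,c'$ are positive and may differ from line to line. They may depend on $k$ and on the mean degree, and any further dependence is displayed.

\section{Notation and useful results}\label{S:not}

We write $|\cdot|$ for the $\ell^1$-norm, $|\cdot|_2$ for the Euclidean norm, $B(x,n)$ for the closed $\ell^1$-ball in $\Z^d$, and $u_1,\dots,u_d$ for the canonical basis. We set $Pf(x)=\frac1{2d}\sum_{y\sim x}f(y)$ and $a_+=\max\{a,0\}$. The excess of a finite connected graph $H$ is $\exc(H)=|E(H)|-|V(H)|+1$. For $\alpha>\alpha_k$, let
\[
\chi(\alpha)=\frac{\lambda(\alpha)^2}{2\alpha},\qquad \Phi(\alpha)=\chi(\alpha)-r\rho(\alpha).
\]

\begin{lemma}\label{L:mf}
One has $\alpha_k^*>\alpha_k$, the function $\lambda(\cdot)$ is smooth on $(\alpha_k,\infty)$, and
\begin{equation}\label{area}
\Phi(\alpha)=\int_{\alpha_k^*}^{\alpha}\frac{\chi(u)}{u}\,du,\quad\text{for }\alpha\geq\alpha_k^* .
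\end{equation}
\end{lemma}

\begin{proof}
Both ratios in \eqref{constants} diverge at $0$ and at infinity, so the minima are attained. We have $\psi_r(\lambda)\leq\lambda/\alpha_k$, strictly for small $\lambda>0$. Integrating gives $\alpha_k^*>\alpha_k$.

The derivative $\psi_r'(\lambda)=e^{-\lambda}\lambda^{r-1}/(r-1)!$ increases strictly from $0$ and then decreases strictly to $0$. Hence, for $\alpha>\alpha_k$, the function $\psi_r(\lambda)-\lambda/\alpha$ has exactly two positive zeros, both simple, and is positive only between them. So $\lambda(\alpha)$ is smooth, and it is the only local maximum of $I(\lambda)-\lambda^2/2\alpha$ in $(0,\infty)$. The value of this maximum is $\Phi(\alpha)$. Therefore $\Phi(\alpha_k^*)=0$ and $\Phi'(\alpha)=\lambda(\alpha)^2/2\alpha^2$.
\end{proof}

\begin{lemma}\label{L:sparse} $(p=\alpha/2d$, $x\in\Z^d$, $n\geq1)$

\noindent The sum of $p^{|E(H)|}$ over all connected subgraphs $H\ni x$ of $\Z^d$ with $n$ vertices is at most $c^n$. Moreover, for $\kappa>0$, $d\geq c(\kappa)$ and $n\leq2^{\sqrt d}$,
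\begin{equation}\label{sparse}
\PP[\text{some such $H$ is open and has }\exc(H)\geq\kappa n]\leq d^{-\kappa n/3}.
\end{equation}
\end{lemma}

\begin{proof}
At most $(2ed)^{n-1}$ trees with $n$ vertices contain $x$, see \cite{BFM}. Choosing a spanning tree of $H$ and then its other edges bounds the sum by $(e\alpha)^{n-1}(1+p)^{dn}$.

Next, $n$ vertices of $\Z^d$ span at most $n\log_2n$ edges. Indeed, cut the set perpendicularly to a coordinate axis into parts of sizes $1\leq a\leq b$. At most $a$ edges join the parts, and $a\log_2a+b\log_2b+a\leq n\log_2n$, so induction applies. With $j=\lceil\kappa n\rceil$, the probability in \eqref{sparse} is thus at most
\[
(e\alpha)^{n-1}\Big(\frac{en\sqrt d\,p}{j}\Big)^{j}\leq(e\alpha)^{n-1}\Big(\frac{e\alpha}{2\kappa\sqrt d}\Big)^{\kappa n}\leq d^{-\kappa n/3}.\qedhere
\]
\end{proof}

Let $\ve=(w,x)$ be a directed edge. We call $x$ its head. A \emph{walk from $\ve$} is a non-backtracking nearest-neighbor walk $(x_0,\dots,x_j)$ with $x_0=x$ and $x_1\neq w$. These walks form a rooted tree, in which the \emph{location} of a node is the endpoint of the walk. Let $T_n(\ve)$ be the subtree of open walks of length at most $n$. The part of $T_{2n}(\ve)$ below a node of depth $n$ with last edge $\ve\,'$ is a copy of $T_n(\ve\,')$.

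Let $\widehat T_n(\ve)$ be the cluster of the root, up to depth $n$, when each edge of the tree of all walks from $\ve$ is retained independently with probability $p$. For $K\subset\Z^d$ containing $x$, a superscript $K$ indicates that only walks in $K$ are kept.

\begin{lemma}\label{L:tree}
The laws of $T_n^K(\ve)$ and $\widehat T^K_n(\ve)$ are within total variation distance $c(n)/d$, uniformly in $K$ and $\ve$.
\end{lemma}

\begin{proof}
Call a tree simple if its nodes have distinct locations, all different from $w$. For simple $T$, the events $\{T^K_n=T\}$ and $\{\widehat T_n^K=T\}$ prescribe the same number of open edges, and the first prescribes no more closed edges than the second. The distance is therefore at most the probability that $\widehat T^K_n$ is not simple. A coincidence of locations involves at most two walks, and determines the last step of one of them. The expected number of coincidences is thus at most $c(n)p$.
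\end{proof}

The last lemma is a one-sided variant of Marton's coupling \cite{Mar}.

\begin{lemma}\label{L:coupling} $(\zeta,\varepsilon>0)$

\noindent Let $A\subset\{0,1\}^n$ have probability at least $\varepsilon$ under the product measure with parameters $q_1,\dots,q_n$. Let $\xi$ have the product law with parameters $(q_i+\zeta)\wedge1$. Then $\xi$ can be coupled with a random element $\xi'$ of $A$ so that
\[
\EE\big[|\{i\,;\ \xi'_i>\xi_i\}|\big]\leq\frac{\log(1/\varepsilon)}{8\zeta}.
\]
\end{lemma}

\begin{proof}
Give $\xi'$ the first product law conditioned on $A$, and let $q_i'=\PP[\xi'_i=1\,|\,\xi'_1,\dots,\xi'_{i-1}]$. Generate the coordinates in order, using the same uniform variable for $\xi_i$ and $\xi_i'$. The expectation in question is at most $\sum_i\EE[(q_i'-q_i-\zeta)_+]\leq\frac1{4\zeta}\sum_i\EE[(q_i'-q_i)^2]$. By Pinsker's inequality and the chain rule, the last sum is at most half the relative entropy of the conditioned law with respect to the unconditioned one. This entropy is at most $\log(1/\varepsilon)$.
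\end{proof}

\section{Lower bound}\label{S:LB}

We prove Theorem \ref{T:LB} at a mean degree $\alpha_0<\alpha_k^*$. Fix $\alpha\geq1$ with $\alpha_0<\alpha<\alpha_k^*$. Throughout this section, ``open'' refers to a configuration $\omega$ with parameter $p=\alpha/2d$. Independently of $\omega$, each edge is \emph{erased} with probability $1-\alpha_0/\alpha$. We let $\C$ be the $k$-core of the graph of edges which are open and not erased. It has the law of the core at mean degree $\alpha_0$. The erased edges will only be used in Subsection \ref{S:nucl}.

\subsection{A mean-field droplet}

Set
\[
\gamma=1-\frac{\alpha}{\alpha_k^*},\qquad\beta=\frac1{2\alpha^2},\qquad\eta=\frac{\gamma\beta}3,\qquad F(u)=(\psi_r(\alpha u)+\eta)\wedge1 .
\]

\begin{proposition}\label{P:droplet} $(d\geq c)$

\noindent There exists $\Psi:\Z^d\to[\eta,1]$ such that
\begin{equation}\label{droplet}
\Psi\geq F(P\Psi)\text{ on }\Z^d,\qquad\Psi\leq\beta\text{ on }B(0,d^4),\qquad\Psi=1\text{ outside }B(0,2d^4).
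\end{equation}
\end{proposition}

\begin{proof}
Let $G(u)=\int_0^uF$ and $J=[F(0),F(1)]$, so that $\min J=\eta$. For $y\in J$, define
\[
G^*(y)=\max_{0\leq u\leq1}(uy-G(u)),\qquad h(y)=G^*(y)-y^2/2 .
\]
Since $F$ is continuous and non-decreasing, the maximum is attained exactly at those $u$ with $F(u)=y$. Hence, for $u\in[0,1]$, we have $G^*(y)-uy\geq-G(u)$ with equality if and only if $y=F(u)$. Taking $u=y$ and using $I(\lambda)\leq\lambda^2/2\alpha_k^*$, we also get
\begin{equation}\label{hbound}
h(y)\geq\frac{y^2}2-\frac{I(\alpha y)}\alpha-\eta y\geq\frac\gamma2y^2-\eta y,\qquad\text{while }h(\eta)=-\frac{\eta^2}2 .
\end{equation}

Let $L=\lceil\eta^{-2}\rceil$ and $Q=\{1,\dots,L\}^d$. Among the functions with values in $J$ on $Q$ and equal to $1$ outside $Q$, let $f$ minimize
\[
\mathcal E(f)=\sum_{x\in Q}h(f(x))+\frac1{4d}\sum_{\{x,y\}:\,x\sim y}(f(x)-f(y))^2 .
\]
As a function of a single value $f(x)$, this is $G^*(f(x))-f(x)Pf(x)$ plus a constant. So $f=F(Pf)$ on $Q$, and $f\geq F(Pf)$ everywhere.

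There are $2dL^{d-1}$ edges leaving $Q$. Comparison with the function equal to $\eta$ on $Q$ gives $\mathcal E(f)\leq L^{d-1}/2$. Hence $h(f(x_0))\leq1/2L\leq\eta^2/2$ for some $x_0\in Q$. By \eqref{hbound}, $y=f(x_0)$ satisfies $\gamma y^2\leq2\eta y+\eta^2\leq3\eta y$, so $f(x_0)\leq\beta$. We now take
\[
\Psi(x)=\min_{|a|\leq d^4}f(x_0+x-a).
\]
The first property in \eqref{droplet} is preserved by translations and minima. The other two hold as soon as $dL\leq d^4$.
\end{proof}

The vectors $u_i-u_j$, $i\neq j$, will be called \emph{roots}. We identify a permutation $\pi$ of $\{1,\dots,d\}$ with the vector $(\pi(1),\dots,\pi(d))$. Fix a permutation $\sigma$ with no monotone subsequence of length greater than $\lceil\sqrt d\,\rceil$. One obtains it by reversing consecutive blocks of that length. Put $\bar\pi=\sigma\circ\pi$ and
\[
S_\pi^\pm=\{a\text{ a root}\,;\ \pi\cdot a>0,\ \pm\bar\pi\cdot a>0\}.
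\]
Let $\mathcal S$ consist of all the sets $S_\pi^+$ and $S_\pi^-$, together with the set $\{0\}$. For $S\in\mathcal S$, let $\Psi_S(y)=\min_{a\in S}\Psi(y-a)$, and fix a minimizer $a_S(y)\in S$.

\begin{lemma}\label{L:shift}
For every $S\in\mathcal S$, one has $P(\Psi_S-\Psi)_+\leq2/\sqrt d$ on $\Z^d$.
\end{lemma}

\begin{proof}
We may assume $S=S_\pi^\pm$. By the choice of $\sigma$, every set of more than $\lceil\sqrt d\,\rceil$ indices contains $i,j$ with $u_i-u_j\in S$. For such a pair, $\Psi_S(x+u_i)\leq\Psi(x+u_j)$. Hence every real number lies in at most $\lceil\sqrt d\,\rceil$ of the intervals $[\Psi(x+u_i),\Psi_S(x+u_i))\subset[0,1]$, and their total length is at most $\lceil\sqrt d\,\rceil$. The same applies to the neighbors $x-u_i$, because $\Psi_S(x-u_j)\leq\Psi(x-u_i)$.
\end{proof}

\subsection{Local tests}

Let $t\geq9$ be an integer, to be fixed independently of $d$ in the next subsection, and set
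\[
\varepsilon=e^{-t^3}.
\]
Consider a tree of walks $T$ in which some nodes of depth $t$ are marked. A \emph{full subtree} of $T$ is a complete $r$-ary tree of depth $t$ with the same root. We say that $T$ is \emph{sustained} if it has a full subtree with at most one unmarked leaf. Let $g(T)$ be the probability that $T$ is sustained when each node of depth $t$, located at $y$ say, is marked independently with probability $\Psi(y)$.

We define a random set $\A_0$ of directed edges. An edge $\ve$ with head $x$ belongs to $\A_0$ if
\begin{equation}\label{allowed}
\Psi(x)=1,\qquad\text{or}\qquad|x|>d^4-t\ \text{ and }\ g(T_t(\ve))\geq\varepsilon .
\end{equation}
This is an increasing property of the tree $T_t(\ve)$. For $s\in\Z^d$, define $\A_s$ in the same way, using $\Psi(\cdot-s)$ and $|x-s|$. An \emph{$s$-error} is a directed edge of $\C$ which is not in $\A_s$. Its head necessarily lies in $B(s,2d^4)$.

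Let $S\in\mathcal S$. Mark a node of depth $t$ in $T_t(\ve)$, with location $y$, if its last edge belongs to $\A_{s+a_S(y-s)}$. We call $\ve$ \emph{$(s,S)$-defective} if $\ve\notin\A_s$ although $T_t(\ve)$ is sustained by these marks. This is a property of the tree $T_{2t}(\ve)$, and we apply the same word to any tree of walks from $\ve$. Directly from the definitions,
\begin{equation}\label{branch}
\begin{minipage}{0.84\textwidth}
if $\ve$ is an $s$-error and is not $(s,S)$-defective, then every full subtree of $T_t(\ve)$ made of walks in $\C$ has at least two leaves whose last edge is an $(s+a_S(y-s))$-error, where $y$ is the location of the leaf.
\end{minipage}
\end{equation}
Such full subtrees exist, because all degrees in $\C$ are at least $r+1$.

\begin{proposition}\label{P:defect} $(t\geq c$, $d\geq c(t))$

\noindent For all $s\in\Z^d$, $S\in\mathcal S$, all directed edges $\ve$ and all $K$ containing the head of $\ve$,
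\begin{equation}\label{defect}
\PP[T^K_{2t}(\ve)\text{ is $(s,S)$-defective}]\leq2\varepsilon .
\end{equation}
\end{proposition}

\begin{proof}
We may take $s=0$. Let $x$ be the head of $\ve$. We first show that
\begin{equation}\label{marginal}
\PP[\widehat T_t(\ve)\text{ has the property \eqref{allowed}}]\leq\Psi(x).
\end{equation}
Assume $\Psi(x)<1$, and let $\zeta=\eta/(\alpha+4)$. Independently, mark each node of depth $t$ with probability $(\Psi(y)+\zeta)\wedge1$, where $y$ is its location, and \emph{boost} each node of smaller depth with probability $\zeta$. A node is \emph{active} if it is marked, or is boosted, or has at least $r$ active children.

We claim that a node at $y$ is active with probability at most $\Psi(y)+\zeta$, given that it belongs to the tree. This is true at depth $t$. If it holds one level below the node, the number of active children is a sum of independent Bernoulli variables with parameters at most $p$ and total mean at most $\alpha(P\Psi(y)+\zeta)$. Its law is within total variation distance $\alpha p\leq\zeta$ of the Poisson law with the same mean. Since $\psi_r$ is $1$-Lipschitz, the node is active with probability at most $\psi_r(\alpha P\Psi(y))+(\alpha+2)\zeta$. If $\Psi(y)<1$, this is at most $\Psi(y)-2\zeta$ by \eqref{droplet}. The claim follows, and the root is active with probability at most $\Psi(x)-2\zeta$.

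Now condition on a tree $T$ with $g(T)\geq\varepsilon$. By Lemma \ref{L:coupling}, we can choose a full subtree, independently of the boosts, with at most $1+t^3/8\zeta$ unmarked leaves on average. An inactive node of this subtree at depth less than $t$ is not boosted, and has an inactive child in the subtree. So if the root is inactive, some unmarked leaf of the subtree has no boosted ancestor. This has conditional probability at most $(1+t^3/8\zeta)(1-\zeta)^t$, which is at most $\zeta$ for $t\geq c$. Hence $\PP[g(\widehat T_t(\ve))\geq\varepsilon]\leq\Psi(x)-\zeta$, which proves \eqref{marginal}.

We turn to \eqref{defect}. By Lemma \ref{L:tree}, we may replace $T^K_{2t}$ by $\widehat T_{2t}^K$ at a cost $c(t)/d$. Given the first $t$ generations $T=\widehat T_t^K(\ve)$, the marks used to define defectiveness are independent. By \eqref{marginal} and monotonicity, a node at $y$ is marked with probability at most $\Psi_S(y)$. So $T$ is sustained with conditional probability at most
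\[
g(T)+\sum(\Psi_S-\Psi)_+(y),
\]
where the sum runs over the nodes of depth $t$ and $y$ is their location. By Lemma \ref{L:shift}, the sum has expectation at most $2\alpha^t/\sqrt d$.

If $|x|>d^4-t$, a defective tree has $g(T)<\varepsilon$ by \eqref{allowed}. If $|x|\leq d^4-t$, then $\Psi\leq\beta$ at all locations of $T$. A full subtree has at most $2r^t$ edges, so in this case
\[
\EE[g(T)]\leq\alpha^{2r^t}\,r^t\,\beta^{r^t-1}=\beta^{-1}r^t\,2^{-r^t}\leq\varepsilon,\quad\text{for }t\geq c .
\]
In both cases the probability in \eqref{defect} is at most $\varepsilon+c(t)/\sqrt d$.
\end{proof}

\subsection{The local rule}

For $s$-errors $\ve$ and $\ve\,'$, write $\ve\to_s\ve\,'$ if $\ve$ is not $(s,\{0\})$-defective and $\ve\,'$ is the last edge of a walk of length $t$ from $\ve$ in $\C$. Let $N=d^3$ and
\[
U=\{s\in\Z^d\,;\ \text{from some $s$-error, at least $N$ edges can be reached by iterating $\to_s$}\},
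\]
where the starting edge is counted. The following lemma relates $U$ to large components of $\C$.

\begin{lemma}\label{L:U} $(d\geq c(t))$

\noindent If $s$ lies in a component of $\C$ with more than $2N(2d+1)^t$ vertices, then $s\in U$.
\end{lemma}

\begin{proof}
No edge with head in $B(s,d^4-t)$ belongs to $\A_s$. So every directed edge of $\C$ with head in $B(s,Nt)\subset B(s,d^4-2t)$ is an $s$-error, and it is not $(s,\{0\})$-defective since no node of its tree is marked. Take two edges of $\C$ with head $s$. A self-avoiding path in $\C$ starting at $s$ is a walk from one of them, and its edges number $t,2t,\dots,Nt$, as far as they exist, can be reached from that one. If $s\notin U$, all these paths are shorter than $Nt$, and the component lies within distance $t$ of the heads of fewer than $2N$ edges.
\end{proof}

\begin{theorem}\label{T:rule}
For a suitable $t=t(k,\alpha)$ and all $d\geq c$, there is a random set of \emph{bad} sites, which is a translation-covariant function of $\omega$, with the following properties. Whether $s$ is bad depends only on the edges in $B(s,d^8)$,
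\begin{equation}\label{bad}
\PP[s\text{ is bad}]\leq e^{-d^2/3},
\end{equation}
and
\begin{equation}\label{rule}
\text{if $s\in U$ is not bad, then $U$ meets both $s+S_\pi^+$ and $s+S_\pi^-$, for every $\pi$.}
\end{equation}
\end{theorem}

\begin{proof}
Take $s=0$ and $S=S_\pi^\pm$, and suppose that $0\in U$ and $U\cap S=\emptyset$. We deduce that one of two unlikely events, defined in terms of $\omega$ only, must occur.

\medskip\noindent\emph{Step 1: exploration.} We build a connected subgraph $H$ of $\C$ and a set $D$ of directed edges of $H$. Each edge of $D$ gets a label $a\in S\cup\{0\}$, and is an $a$-error.

Start with $D$ and $H$ consisting of a $0$-error $(w_0,x_0)$ from which $N$ edges can be reached. While $|D|<N$, there are $\ve\in D$ and $\ve\,'\notin D$ with $\ve\to_0\ve\,'$. By \eqref{branch}, besides the walk from $\ve$ to $\ve\,'$ there is a second walk of length $t$ from $\ve$ in $\C$ which ends in a $0$-error. Add both walks to $H$ and their last edges to $D$. This first phase ends with $N\leq|D|\leq N+1$, and all these edges get the label $0$.

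For the second phase, fix at each vertex of $\C$ exactly $k$ outgoing edges of $\C$, called \emph{preferred}. The \emph{type} of an edge is $(0,S)$ if its label is $0$, and $(a,\{0\})$ if its label is $a\in S$. We process every edge $\ve$ of $D$ once, including those of the first phase, always choosing the lexicographically first unprocessed one. If $\ve$ is defective for its type, we do nothing. Otherwise we apply \eqref{branch} to a full subtree made of preferred edges, and add the two resulting walks to $H$. Their last edges are added to $D$ unless they already belong to it. A new edge with head $y$ gets the label $a_S(y)$ if $\ve$ has label $0$, and inherits the label of $\ve$ otherwise.

Since $U\cap S=\emptyset$, an edge with label in $S$ has fewer than $N$ descendants, itself included. So the exploration stops, with $|D|\leq(N+1)(2N+1)$. As $|D|\leq2d|V(H)|$, the number $n$ of vertices of $H$ satisfies
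\begin{equation}\label{size}
d^2/2\leq n\leq d^7 ,\quad\text{for }d\geq c(t).
\end{equation}
Walks were added in distinct pairs, so every vertex of $H$ is within distance $t$, in $H$, of a vertex of degree at least $3$. Moreover, let $x\neq w_0$ be a leaf of $H$. Then the edge of $H$ with head $x$, which we call its \emph{pendant} edge, belongs to $D$, and no walk was added from it. Hence it is defective for its type.

\medskip\noindent\emph{Step 2: many separated leaves.} Let $\kappa=1/(40t)$. Let $\mathcal B_1$ be the event that some open connected subgraph meeting $B(0,2d^4)$ has $n'\in[d^2/2,2d^7]$ vertices and excess at least $\kappa n'$. Suppose that $\mathcal B_1$ does not occur. Then $\exc(H)<\kappa n$, and in particular $|E(H)|\leq2n$.

Let $n_1$ be the number of leaves of $H$. The sum of $\deg-2$ over the vertices of degree at least $3$ equals $n_1+2\exc(H)-2$. So the sum of their degrees is at most $3(n_1+2\kappa n)$. Every other vertex is reached from one of them by a path of length at most $t$ whose inner vertices have degree $2$. Therefore $n\leq3(t+1)(n_1+2\kappa n)$. As $t\geq9$, this gives $n_1\geq n/(4t)$.

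An \emph{ear} at a leaf is an open walk from its pendant edge, of length between $1$ and $4t$, which ends in $V(H)$. We claim that fewer than $n/(10t)$ leaves have an ear. If not, enlarge $H$ repeatedly as follows. Pick a leaf with an ear which still has degree $1$, and add its ear up to the first time it meets the current graph or itself. This raises the excess by $1$, adds at most $4t$ vertices, and uses up at most two leaves. After $\lceil n/(20t)\rceil$ steps we have at most $2n$ vertices and excess at least $2\kappa n$, so $\mathcal B_1$ occurs. This proves the claim.

We can thus choose $m=\lceil n/(10t)\rceil$ leaves $x_1,\dots,x_m\neq w_0$ without ears. Let $\ve_i$ be their pendant edges, and $Y_i$ the set of locations of $T_{2t}(\ve_i)$. The absence of ears gives $Y_i\cap V(H)=\{x_i\}$. The sets $Y_i$ are also disjoint, since otherwise a shortest open path from $x_i$ to $x_j$ in $Y_i\cup Y_j$ would be an ear.

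\medskip\noindent\emph{Step 3: union bound.} The \emph{record} of the exploration consists of the set of edges with label $0$, the set of preferred edges of $H$, and, for each directed edge of $H$, the pair of walks (if any) added from it in the second phase. Given $S$, the record determines all labels. A graph $H$ with at most $2n$ edges has at most $2^{8n}(1+k^{2t})^{4n}\leq e^{ctn}$ possible records.

A \emph{witness} consists of a set $S=S_\pi^\pm$, a connected graph $H$ which meets $B(0,2d^4)$, satisfies \eqref{size} and has at most $2n$ edges, a possible record, and $m=\lceil n/(10t)\rceil$ leaves whose pendant edges are labelled by the record. It \emph{occurs} if $H$ is open, each pendant edge $\ve_i$ is defective for its type, and the sets $Y_i$ are disjoint with $Y_i\cap V(H)=\{x_i\}$. Let $\mathcal B_2$ be the event that some witness occurs. We call the origin bad on $\mathcal B_1\cup\mathcal B_2$, and define bad sites elsewhere by translation. The asserted locality is clear, and Steps 1 and 2 prove \eqref{rule}.

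Fix a witness. Reveal successively the trees $T_{2t}^{K_i}(\ve_i)$, $i=1,\dots,m$, where $K_i$ is obtained from $\Z^d$ by removing $V(H)\setminus\{x_i\}$ and the locations of the earlier trees. The edges inside $K_i$ have not been examined before, and none of them belongs to $H$. If the witness occurs, then $T_{2t}^{K_i}(\ve_i)=T_{2t}(\ve_i)$ for all $i$. By Proposition \ref{P:defect}, it occurs with probability at most $p^{|E(H)|}(2\varepsilon)^m$. With Lemma \ref{L:sparse}, we obtain
\[
\PP[\mathcal B_1\cup\mathcal B_2]\leq|B(0,2d^4)|\sum_{n\geq d^2/2}\Big(d^{-\kappa n/3}+2\,d!\;e^{ctn}\,\big(2e^{-t^3}\big)^{n/(10t)}\Big).
\]
We now fix $t$ so large that Proposition \ref{P:defect} applies and $e^{ct}(2e^{-t^3})^{1/(10t)}\leq e^{-1}$. The right-hand side is then at most $e^{c'd\log d-d^2/2}$ for large $d$, and \eqref{bad} follows.
\end{proof}

\subsection{Avoiding bad sites}

Let $R=2d^8$ and $M=3dR$. For $b\geq1$, a \emph{$b$-chain} of size $m\geq1$ at $s$ is a sequence of bad sites $z_1,\dots,z_m$, at mutual distances greater than $R$, such that
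\[
\sum_{i=1}^m|z_i-z_{i-1}|\leq bm,\quad\text{where }z_0=s .
\]
The number of sequences obeying this inequality is at most $(e\sum_{z\in\Z^d}e^{-|z|/b})^m\leq(e(3b)^d)^m$. Sites at mutual distances greater than $R$ are bad independently. By \eqref{bad}, for $d\geq c$,
\begin{equation}\label{chain}
\PP[\text{there is a $14M$-chain of size $m$ at $s$}]\leq e^{-dm},\quad\text{for }m\geq1 .
\end{equation}
Let $\mathfrak m(s)$ be the largest size of a $14M$-chain at $s$, or $0$ if there is none. It is almost surely finite. We call $s$ \emph{safe} if there is no $M$-chain at $s$.

\begin{lemma}\label{L:unsafe}
Let $x_0,\dots,x_n\in\Z^d$, $n\geq1$, satisfy $|x_i-x_{i-1}|\leq2$ for all $i$. If $x_1,\dots,x_n$ are unsafe, then $|x_n-x_0|\leq12M\mathfrak m(x_0)$.
\end{lemma}

\begin{proof}
For $i\geq1$, take an $M$-chain at $x_i$, of size $m_i$ say, and consider the closed $\ell^1$-ball in $\mathbb R^d$ of radius $2Mm_i$ around $x_i$. The union of these balls is connected and contains $x_0$. By Vitali's covering lemma, it is covered by the threefold dilates of a disjoint subfamily. Choose a sequence of distinct members of this subfamily such that consecutive dilates intersect, the first dilate contains $x_0$, and the last contains $x_n$. Let $m$ be the sum of the corresponding $m_i$.

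The polygon from $x_0$ through their centers to $x_n$ has length at most $12Mm$. Visiting the attached chains adds at most $2Mm$. Sites of different chains are at distance at least $2M>R$, because the balls are disjoint. So the chains together form a $14M$-chain of size $m$ at $x_0$, whence $m\leq\mathfrak m(x_0)$.
\end{proof}

Let $U'$ be the set of safe sites of $U$, and set $\ell(s)=12dM\mathfrak m(s)+1$.

\begin{proposition}\label{P:move}
For every $s\in U'$ and every permutation $\pi$,
\begin{equation}\label{move}
\begin{split}
&\text{there are roots $a_1,\dots,a_l$, with $1\leq l\leq\ell(s)$ and $\pi\cdot a_i>0$ for all $i$,}\\
&\text{such that $s+a_1+\dots+a_l\in U'$.}
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
For each $x\in U$ which is not bad, \eqref{rule} provides sites $\tau_\pm x\in U\cap(x+S_\pi^\pm)$. Let $X$ be the set of sites that can be reached from $s$ by applying $\tau_+$ and $\tau_-$, stopping at bad sites. We claim that $X$ is infinite.

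Suppose it is finite. Each step increases $\pi\cdot x$, so for $x\in X$ the iteration of $\tau_\pm$ ends at a bad site $b_\pm(x)$. Call a pair $(y,y')$ of bad sites an \emph{arc} if
\[
|y'-y|\leq2\,\bar\pi\cdot(y'-y)+8d .
\]
If $x\in X$ is not bad, then $y=b_-(\tau_+x)$ and $y'=b_+(\tau_-x)$ form an arc. Indeed, if the two iterations take $n$ steps in total, then $|y'-y|\leq2n+4$ and $\bar\pi\cdot(y'-y)\geq n-2d$.

For every $x\in X$, some sequence of arcs leads from $b_+(x)$ to $b_-(x)$. This is trivial if $x$ is bad. Otherwise it follows by downward induction on $\pi\cdot x$: go from $b_+(x)=b_+(\tau_+x)$ to $b_-(\tau_+x)$, take the arc to $b_+(\tau_-x)$, and continue to $b_-(\tau_-x)=b_-(x)$.

Let $b_+(s)=y_0,\dots,y_q=b_-(s)$ be such a sequence. Set $z_1=y_0$. Given $z_i$, let $j$ be the last index with $|y_j-z_i|\leq R$. Stop if $j=q$, and otherwise set $z_{i+1}=y_{j+1}$. This produces bad sites $z_1,\dots,z_m$ at mutual distances greater than $R$. Since $R+2dR+8d\leq M$,
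\[
|z_{i+1}-z_i|\leq2\,\bar\pi\cdot(z_{i+1}-z_i)+M .
\]
We also have $|z_1-s|\leq2\bar\pi\cdot(z_1-s)$, and $\bar\pi\cdot(z_m-s)\leq dR+\bar\pi\cdot(b_-(s)-s)\leq dR$. Summing, the total length from $s$ to $z_m$ is at most $2dR+M(m-1)\leq Mm$. This is an $M$-chain at $s$, although $s$ is safe. So $X$ is infinite.

By K\H{o}nig's lemma, there is an infinite path $s=x_0,x_1,\dots$ in $U$ whose steps are roots $a$ with $\pi\cdot a\geq1$. It satisfies $|x_n-s|\geq n/d$. By Lemma \ref{L:unsafe}, one of $x_1,\dots,x_{\ell(s)}$ is safe.
\end{proof}

\subsection{Nucleation}\label{S:nucl}

In this subsection $d$ is fixed, and large enough for the preceding results. A site $s$ is \emph{void} if all edges meeting $B(s,2d^4)$ are erased. There is then no $s$-error, so $s\notin U$. The void sites are independent of the field $\ell$, which is a function of $\omega$.

Call $W\subset\Z^d$ \emph{admissible in} $B\subset\Z^d$ if every $s\in W\cap B$ is non-void and satisfies \eqref{move} for all $\pi$, with $W$ in place of $U'$. Thus $U'$ is admissible in $\Z^d$. We show that this forces $U'$ to be empty.

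Let $\Pi$ be an ordered partition of $\{1,\dots,d\}$ into blocks. Let $\Lambda_\Pi$ be the lattice of vectors in $\Z^d$ whose coordinates sum to zero on each block. The root $u_i-u_j$ is \emph{$\Pi$-ascending} if the block of $i$ comes after the block of $j$. For real $m>0$, set
\[
E_\Pi(m)=\{b+a_1+\dots+a_l\,;\ b\in\Lambda_\Pi,\ l\geq1,\ \text{all $a_i$ are $\Pi$-ascending},\ |b|+2l\leq m\},
\]
\[
\mathcal G_\Pi(y,m)=\{\text{every set $W\ni y$ which is admissible in $B(y,m)$ meets $y+E_\Pi(m)$}\}.
\]
This event is determined by $\ell$ and the void sites in $B(y,m)$. It is preserved when $\ell$ is decreased or void sites are added.

\begin{proposition}\label{P:nucl}
For every $\Pi$, the probability $\PP[\mathcal G_\Pi(0,m)^c]$ decays faster than any power of $m$. Consequently, $U'=\emptyset$ almost surely.
\end{proposition}

\begin{proof}
If $\Pi$ has a single block, then $E_\Pi(m)$ is empty, so $\mathcal G_\Pi(0,m)$ implies $0\notin U'$. The second assertion thus follows from the first and translation invariance.

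We prove the first by downward induction on the number of blocks. If all blocks are singletons, the $\Pi$-ascending roots are those with $\pi\cdot a>0$ for a suitable $\pi$. Then $\mathcal G_\Pi(0,m)$ holds when $2\ell(0)\leq m$, and \eqref{chain} suffices.

Now let $\Pi$ have fewer than $d$ blocks. A \emph{refinement} of $\Pi$ is an ordered partition $\Pi'\neq\Pi$ obtained by splitting blocks into consecutive sub-blocks. Put $\nu=1/(2d+3)$. Let $\mathcal N(z;n_1,n_2)$ be the event that $\mathcal G_{\Pi'}(y,|y-z|^\nu)$ holds for all refinements $\Pi'$ and all $y$ with $n_1<|y-z|\leq n_2$. By the induction hypothesis, $\PP[\mathcal N(z;n,\infty)^c]$ decays faster than any power of $n$. Fix $n_0$ with $n_0^\nu>2d^2$ and $\PP[\mathcal N(0;n_0,\infty)]\geq1/2$. Call $z$ a \emph{nucleus} if all sites of $B(z,n_0)$ are void and $\mathcal N(z;n_0,\infty)$ holds. We claim that
\begin{equation}\label{nucleus}
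\text{if $\Lambda_\Pi\cap B(0,m/4d)$ contains a nucleus $z$, then $\mathcal G_\Pi(0,m)$ holds.}
\end{equation}

Let $W\ni0$ be admissible in $B(0,m)$, and let $y\in W\cap\Lambda_\Pi$ minimize $|y-z|_2$. Set $v=z-y$ and $\mu=|v|^\nu$. Then $|v|\leq\sqrt d\,|z|\leq m/4$, so $|y|+\mu\leq m$. In particular $y$ is not void, so $|v|>n_0$ and $\mu>2d^2$.

Within each block of $\Pi$, arrange the coordinates of $v$ in increasing order, and consider the gaps between consecutive values. There are fewer than $d$ gaps in all, so for some $1\leq i\leq d$ none of them lies in $(\mu^{2i},\mu^{2i+2}]$. Since $v\in\Lambda_\Pi$, some gap is at least $|v|/d^2>\mu^{2d+2}$. Splitting the blocks at all gaps greater than $\mu^{2i+2}$ therefore gives a refinement $\Pi'$, and $v$ varies by at most $d\mu^{2i}$ on each of its blocks.

By $\mathcal G_{\Pi'}(y,\mu)$, the set $W$ contains a point $y'=y+b+a_1+\dots+a_l$, where $b\in\Lambda_{\Pi'}$, $l\geq1$, the $a_j$ are $\Pi'$-ascending, and $|b|+2l\leq\mu$. Each $a_j$ is either $\Pi$-ascending or lies in $\Lambda_\Pi$, and in the latter case $v\cdot a_j>\mu^{2i+2}$. Suppose that all of them lie in $\Lambda_\Pi$. Then $y'\in W\cap\Lambda_\Pi$ and
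\[
v\cdot(y'-y)\geq\mu^{2i+2}-d\mu^{2i+1}\geq\mu^2,\qquad\text{so}\qquad|y'-z|_2^2\leq|y-z|_2^2-2\mu^2+\mu^2 .
\]
This contradicts the choice of $y$. Hence some $a_j$ is $\Pi$-ascending, and $y'\in E_\Pi(m)$. This proves \eqref{nucleus}.

It remains to find a nucleus. Given $\omega$, both requirements in its definition are increasing in the set of erased edges, and the first does not involve $\omega$. By Harris' inequality, a site is a nucleus with some probability $q>0$.

Let $n=\lceil\sqrt m\,\rceil$, with $m$ large. Define $\ell_n\leq\ell$ like $\ell$, but using only chains of size at most $n$. Let $\mathcal Z(z)$ be the event that $B(z,n_0)$ is void and that $\mathcal N(z;n_0,n)$ holds with $\ell_n$ in place of $\ell$. It has probability at least $q$, and depends only on edges within distance $c(d)n$ of $z$. Since $\Lambda_\Pi$ contains a root, we can choose at least $c'(d)\sqrt m$ points of $\Lambda_\Pi\cap B(0,m/4d)$ for which these events are independent. If $\mathcal Z(z)$ and $\mathcal N(z;n,\infty)$ hold for one of these points, and $\ell_n=\ell$ on $B(0,m)$, then $z$ is a nucleus. By \eqref{nucleus} and \eqref{chain},
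\[
\PP[\mathcal G_\Pi(0,m)^c]\leq(1-q)^{c'(d)\sqrt m}+|B(0,m)|\,\big(\PP[\mathcal N(0;n,\infty)^c]+e^{-n}\big).
\]
This completes the induction.
\end{proof}

\subsection{D\'enouement}

\begin{proof}[Proof of Theorem \ref{T:LB}]
Let $d$ be large. By Proposition \ref{P:nucl}, almost surely every site of $U$ is unsafe. If $\C$ had an infinite component, Lemma \ref{L:U} would give an unbounded nearest-neighbor path of unsafe sites. By Lemma \ref{L:unsafe}, $\mathfrak m$ would be infinite at its starting point, which has probability zero. Hence $\theta_d(\alpha_0)=0$.

Next, if $0\in\C$, then either $0$ is unsafe or its component has $n\leq2N(2d+1)^t\leq2^{\sqrt d}$ vertices. Such a component has all degrees at least $3$, so its excess is at least $n/2$. By \eqref{chain} and \eqref{sparse},
\[
\rho_d(\alpha_0)\leq\sum_{m\geq1}e^{-dm}+\sum_{n\geq1}d^{-n/6}\longrightarrow0,\quad\text{as }d\to\infty.\qedhere
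\]
\end{proof}

\section{Upper bound}\label{S:UB}

We now fix $\alpha>\alpha_k^*$, and $\C$ again denotes the core at mean degree $\alpha$.

\subsection{The density of the core}

For a translation-invariant random subgraph $\Gamma$ of $\Z^d$, set
\[
\phi(\Gamma)=\tfrac12\EE[\deg_\Gamma(0)]-r\,\PP[0\in\Gamma],
\]
where $\deg_\Gamma(0)=0$ if $0\notin\Gamma$. Delete simultaneously all vertices of degree at most $r$. Every deleted edge is incident to a deleted vertex, so the density of deleted edges is at most $r$ times that of deleted vertices, and $\phi$ does not decrease. The core is the decreasing limit of these rounds of deletion. Therefore
\begin{equation}\label{peel}
\phi(\text{$k$-core of }\Gamma)\geq\phi(\Gamma).
\end{equation}

\begin{proposition}\label{P:density}
For $\alpha>\alpha_k^*$, one has $\lim_{d\to\infty}\rho_d(\alpha)=\rho(\alpha)$.
\end{proposition}

\begin{proof}
Let $\chi_d(\alpha)=\frac12\EE[\deg_\C(0)]$ and $\Phi_d(\alpha)=\phi(\C)=\chi_d(\alpha)-r\rho_d(\alpha)$. Let $\Gamma_j\supset\C$ be the open subgraph after $j$ rounds of deletion. The state of the origin in $\Gamma_j$ depends on an open neighborhood of bounded depth, which converges in law to that of the Poisson$(\alpha)$ Galton--Watson tree as $d\to\infty$. In this tree, the number $Z$ of children of the root which carry an infinite $r$-ary subtree is Poisson with mean $\lambda(\alpha)$, cf.\ \cite{PSW}, \cite{Rio}. The degree of the root in the core is $Z1\{Z\geq k\}$, whose mean is $2\chi(\alpha)$. Letting first $d$ and then $j$ tend to infinity, and applying \eqref{peel} to $\Gamma_j$, we obtain
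\begin{equation}\label{local}
\limsup_{d\to\infty}\chi_d(\alpha)\leq\chi(\alpha),\qquad\liminf_{d\to\infty}\Phi_d(\alpha)\geq\Phi(\alpha).
\end{equation}

For $0\leq\alpha'<\alpha''$, take the core at mean degree $\alpha''$ and retain each of its edges with probability $\alpha'/\alpha''$. The core of the resulting graph has the law of the core at mean degree $\alpha'$. So \eqref{peel} gives $\Phi_d(\alpha'')-\Phi_d(\alpha')\leq(\alpha''-\alpha')\chi_d(\alpha'')/\alpha''$. The function $\chi_d$ is non-decreasing and $\chi_d(u)\leq u/2$. Taking Riemann sums, we get
\begin{equation}\label{integral}
\Phi_d(\alpha)\leq\int_0^\alpha\frac{\chi_d(u)}u\,du .
\end{equation}
For $u<\alpha_k^*$, we have $\chi_d(u)\to0$ by Theorem \ref{T:LB} and the Cauchy--Schwarz inequality. Fatou's lemma, \eqref{area} and \eqref{local} now show that both sides of \eqref{integral} converge to $\Phi(\alpha)$.

Suppose that $\chi_d(\alpha)\leq\chi(\alpha)-2\delta$ along a subsequence, for some $\delta>0$. Then $\chi_d\leq\chi-\delta$ along it on a fixed interval to the left of $\alpha$, and the integral in \eqref{integral} cannot converge to $\Phi(\alpha)$. So $\chi_d(\alpha)\to\chi(\alpha)$, and $\rho_d(\alpha)=(\chi_d(\alpha)-\Phi_d(\alpha))/r\to\rho(\alpha)$.
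\end{proof}

\subsection{Connecting large components}

\begin{proof}[Proof of Theorem \ref{T:UB}]
Write $\rho=\rho(\alpha)$. Since $\theta_d\leq\rho_d$, it remains to show that $\liminf_d\theta_d(\alpha)\geq\rho$. Fix $m\geq1$ and divide $\Z^d$ into the slices $\Z^{d-m}\times\{y\}$, $y\in\Z^m$. The cores of the open subgraphs of the slices are independent, and are contained in $\C$. Call a component of one of them \emph{large} if it has at least $d^2$ vertices. The mean degree in a slice tends to $\alpha$. By Proposition \ref{P:density}, monotonicity, the continuity of $\rho(\cdot)$, and \eqref{sparse} with $\kappa=1/2$,
\begin{equation}\label{large}
\PP[0\text{ lies in a large component}]\longrightarrow\rho,\quad\text{as }d\to\infty .
\end{equation}

On this event, we explore $\Z^m$ as follows. Accept the site $0$, and attach to it $d^2$ vertices of the large component of the origin. As long as possible, take an untested neighbor $y'\neq0$ of an accepted site $y$, and translate the $d^2$ vertices attached to $y$ into the slice of $y'$. Accept $y'$ if one of these translates lies in a large component and is joined to its original by an open edge. In that case, attach to $y'$ a set of $d^2$ vertices of this component.

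Each test uses only edges that have not been examined before. For large $d$, by \eqref{large}, the number of translates lying in large components has conditional mean at least $\rho d^2/2$. It is therefore at least $\rho d^2/4$ with probability at least $\rho/4$. In that case one of the connecting edges is open with probability at least $1-e^{-\alpha\rho d/8}\geq1/2$. So each test succeeds with conditional probability at least $\rho/8$.

By the usual coupling, cf.\ \cite{GM}, Lemma 1, infinitely many sites are accepted with probability at least $q_m$, the probability that site percolation on $\Z^m$ with parameter $\rho/8$ connects the origin to infinity, given that the origin is open. An open edge between two vertices of $\C$ belongs to $\C$, so the origin then lies in an infinite component of $\C$. Hence $\liminf_d\theta_d(\alpha)\geq\rho\,q_m$.

The site percolation threshold of $\Z^m$ tends to $0$, see \cite{Kes}, so $q_{m_0}>0$ for some $m_0$. The lattice $\Z^{jm_0}$ contains $j$ copies of $\Z^{m_0}$ which meet only at the origin. Thus $q_{jm_0}\geq1-(1-q_{m_0})^j$, and letting $j\to\infty$ concludes the proof.
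\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The function $\theta_d$ is non-decreasing. If $\alpha'<\alpha_k^*<\alpha''$, Theorems \ref{T:LB} and \ref{T:UB} give $\alpha'\leq2d\,p_c(k,d)\leq\alpha''$ for all large $d$, which is \eqref{main}.
\end{proof}

\begin{remark}
1) The limit of $\theta_d$ jumps at $\alpha_k^*$ from $0$ to $\rho(\alpha_k^*)$, which is about $0.503$ for $k=3$. Since $\alpha_k^*>\alpha_k$, the function $\rho$ is smooth at this point. The limit therefore lacks the square-root singularity that accompanies the jump on the Bethe lattice.

\medskip\noindent 2) Our results do not decide whether $\theta_d$ is itself discontinuous for a fixed large $d$. This would require control of the interval, of length $o(1)$ in $\alpha$, in which the transition takes place.
\end{remark}

\end{document}
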